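\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\Delta}
\newcommand{\dto}{\dashrightarrow}

\title[Smooth limits with nef canonical bundle]{Smooth limits of compact K\"ahler threefolds\\ with nef canonical bundle}
\author{Claude}
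\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a smooth limit of projective threefolds with nef canonical bundle is projective and has nef canonical bundle. More generally, if one fiber of a smooth family of threefolds is K\"ahler with nef canonical bundle, then so is every fiber. In Kodaira dimension one the last statement assumes that the fibers lie in Fujiki's class $\mathcal C$. This extends theorems of M.-L.~Li for numerically trivial and for ample canonical bundle. In each dimension $n\ge4$ we construct a non-K\"ahler smooth limit of simply connected strict Calabi--Yau manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\DD$ is a disc with center $0$, and a \emph{smooth family} is a proper holomorphic submersion $\pi:\XX\to\DD$ with connected fibers $X_t$. Manifolds joined by a finite chain of smooth families are \emph{deformation equivalent}. We call a compact K\"ahler manifold \emph{minimal} if its canonical bundle is nef.

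By Hironaka \cite{Hir}, the K\"ahler condition is not closed in smooth families of threefolds. Yau asked whether a curvature condition restores closedness.

\begin{quest}[{\cite[Chapter~IX, Problem~55]{SY}}]
Must a compact complex manifold be K\"ahler if it is deformation equivalent to a K\"ahler--Einstein manifold of nonpositive scalar curvature?
\end{quest}

Li showed that the answer is yes in dimension three and no in higher dimensions, first for ample canonical bundle \cite{LiS} and then for vanishing real first Chern class \cite{LiII}. In the second case all fibers lie in Fujiki's class $\mathcal C$, in every dimension, by Li \cite{LiI} and Liu--Shen \cite{LS}. Liu and Shen also extend the positive answer to products of K3 surfaces and Calabi--Yau threefolds. Nefness of the canonical bundle is known to be deformation invariant when the family is assumed to be K\"ahler \cite{LRW,LLR}.

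We show that in dimension three the Einstein condition can be replaced by nefness.

\begin{theorem}[cf. Section~\ref{sec:propagation}]\label{thm:global}
Let $\pi:\XX\to\DD$ be a smooth family of threefolds with a minimal K\"ahler fiber $X_*$. If $\kappa(X_*)=1$, assume that all fibers lie in class $\mathcal C$. Then every fiber is a minimal K\"ahler threefold.
\end{theorem}

The case $\kappa=0$ is \cite[Theorem~1.2]{LiII}, and \cite{LiS} is the canonically polarized part of the case $\kappa=3$. For projective fibers no extra assumption is needed.

\begin{theorem}[cf. Section~\ref{sec:propagation}]\label{thm:projective}
Suppose that a smooth family of threefolds has a minimal K\"ahler fiber and uncountably many projective fibers. Then all its fibers are projective and minimal. In particular, a smooth limit of projective threefolds with nef canonical bundle is projective with nef canonical bundle.
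\end{theorem}

It follows that a manifold deformation equivalent to a minimal K\"ahler threefold with $\kappa\ne1$, or with $h^{2,0}=0$, is minimal K\"ahler. The assumption in Theorem~\ref{thm:global} matters only if $\kappa=1$ and the very general fiber is not projective. We have not been able to remove it in that case.

Hironaka's example shows that nefness cannot be dropped. Nor can the dimension be raised, even for the one kind of Beauville--Bogomolov factor not covered by the examples of \cite{LiII}, which are holomorphic symplectic up to an elliptic factor.

\begin{theorem}[cf. Section~\ref{sec:examples}]\label{thm:examples}
For every $n\ge4$ there is a smooth family of simply connected $n$-folds with trivial canonical bundle such that $X_t$ is projective with $h^{p,0}=0$ for $0<p<n$ when $t\ne0$, while $X_0$ is Moishezon and not K\"ahler.
\end{theorem}

The proof of Theorem~\ref{thm:global} has two parts. In Section~\ref{sec:central} we show that a limit $X_0$ is joined by flops to a smooth minimal K\"ahler threefold. We then take a limit $\alpha$ of K\"ahler classes and flop the total space until $\alpha$ becomes K\"ahler on the new central fiber $T$. Each step either flops the central fiber, or keeps it and changes its marking by a reflection in a ruled surface. If $w$ is the product of these reflections, we prove that
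\[
 \alpha^3_{X_0}\le(w\alpha)^3_{X_0}\le(w\alpha)^3_T\le\alpha^3_{X_0}.
\]
Equality in the middle forces $X_0\simeq T$. The main new point is the first inequality, Proposition~\ref{prop:cubic}. It rests on a genus bound for ruled surfaces that do not deform, Lemma~\ref{lem:genus}.

Several ideas come from earlier work. The reflections go back to Burns--Rapoport \cite{BR} and Wilson \cite{Wil}. Descent by reflections appears in Lutz \cite{Lutz} and in \cite[Lemma~4.3]{LiII}. Li \cite{LiII} compares cubic forms across flops and uses the index theorem on the ruled surfaces, and our Proposition~\ref{prop:comparison} adapts his Proposition~3.3. Fixed divisors are excluded by a count of second Betti numbers in \cite{LiS}, there by means of intersection cohomology.

\section{Preliminaries}

\subsection{Small modifications and cubic forms}
A \emph{small modification} is a bimeromorphic map that is an isomorphism in codimension one. Between manifolds it identifies the groups $H^2$, and in class $\mathcal C$ it respects their Hodge structures. It need not respect cubic forms, so we write $x_X^3$ for the cube of $x$ computed on $X$.

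A small modification $\XX\dto\TT$ between the total spaces of two smooth families over $\DD$ gives a \emph{marking}
\[
 H^2(X_t)=H^2(\XX)=H^2(\TT)=H^2(T_t).
\]
For small $t\ne0$ the marking is induced by a small modification $X_t\dto T_t$. For $t=0$ it need not be.

Resolutions of compact spaces in class $\mathcal C$ are chosen K\"ahler. We use the negativity lemma freely: a relatively nef exceptional divisor is anti-effective.

\begin{lemma}\label{lem:index}
Let $y,a,G$ be real $(1,1)$-classes on a compact K\"ahler threefold, with $y$ nef, $ya^2>0$ and $yaG=0$. Then $yG^2\le0$. If equality holds, then $yGb=0$ for every $(1,1)$-class $b$.
\end{lemma}

\begin{proof}
The form $(b,b')\mapsto ybb'$ is a limit of Lorentzian forms, so it is negative semidefinite on $a^\perp$. The equality case follows from the Cauchy--Schwarz inequality on $a^\perp$.
\end{proof}

\begin{lemma}\label{lem:cube}
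Let $X\dto T$ be a small modification of smooth compact threefolds, and let $x$ be a K\"ahler class on $T$. Then $x_X^3\le x_T^3$, with equality only if the map is an isomorphism.
\end{lemma}

\begin{proof}
Take a common resolution $p:W\to X$, $q:W\to T$, and put $y=q^*x$. Then $p^*x=y+G$, where $G$ is exceptional for both maps and is effective by negativity. Since $Gy^2=G(p^*x)^2=0$, we get $x_X^3-x_T^3=yG^2$. This is nonpositive by Lemma~\ref{lem:index}.

If it vanishes, then $yG\omega=0$ for a K\"ahler class $\omega$ on $W$, so $q(\Supp G)$ is finite. A curve contracted by $p$ and not by $q$ would have negative degree against $G$ and so lie in $\Supp G$, which is impossible. Hence $X\to T$ is a small morphism between manifolds, and thus an isomorphism.
\end{proof}

\subsection{Minimal models}\label{subsec:mmp}
A threefold in class $\mathcal C$ with $\kappa\ge0$ is bimeromorphic to a terminal compact K\"ahler threefold $Y$ with $K_Y$ nef, obtained by running the minimal model program (MMP) on a K\"ahler manifold \cite{HP}. Every $(1,1)$-class on a resolution of this $Y$ is a pullback plus an exceptional divisor. Indeed, each step preserves this property, because a class descends along an extremal contraction after adding a multiple of $K$. On a terminal compact K\"ahler threefold of this kind, and on any smooth one, a nef canonical bundle is semiample \cite{CHP,DO}.

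A \emph{crepant contraction} is a locally projective bimeromorphic morphism $c:T\to Z$ onto a normal space with $K_Z$ Cartier and $K_T=c^*K_Z$. If $T$ is terminal, then $Z$ is canonical and $R^ic_*\OO_T=0$ for $i>0$. Flops of terminal threefolds preserve the analytic singularities. A bimeromorphic map between compact, analytically $\QQ$-factorial, terminal threefolds with nef canonical classes is a composite of analytic flops \cite[Theorems~2.4 and~4.9]{Kflops}.

\begin{lemma}\label{lem:mmp}
Let $T$ be a strongly $\QQ$-factorial compact K\"ahler threefold with Gorenstein terminal singularities and $K_T$ nef. Let $\alpha$ be a big $(1,1)$-class. After finitely many flops through threefolds of the same kind, one of the following holds.
\begin{enumerate}
\item The class $\alpha+mK_T$ is nef for some $m\ge0$.
\item There is a crepant contraction $c:T\to Z$ whose exceptional locus is a prime divisor $E$, such that $-E$ is $c$-ample and $\alpha-\lambda E\in c^*H^2(Z,\RR)$ for some $\lambda>0$.
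\end{enumerate}
\end{lemma}

\begin{proof}
Using a K\"ahler current with analytic singularities, write $\varepsilon\alpha=B+\beta_T$ for a generalized klt pair $(T,B+\beta)$ and a small $\varepsilon>0$. Add $7K_T$ to the nef part $\beta$. By \cite[Theorem~1.5]{HX} (see also \cite{DHY}) there is a terminating MMP for the big class $8K_T+\varepsilon\alpha$.

A negative extremal ray is $(K_T+\varepsilon\alpha)$-negative. By \cite[Theorem~1.3]{HX} it is spanned by a curve $\Gamma$ with $-(K_T+\varepsilon\alpha)\Gamma\le6$. Since $K_T\Gamma$ is a nonnegative integer, it is zero. So the contraction is crepant. If it is small, the step is a flop and the argument repeats. We stop at the first divisorial contraction.
\end{proof}

\subsection{Curves and flops in families}\label{subsec:def}
Let $C$ be an irreducible curve in the central fiber of a smooth family of threefolds. Allow the source of its normalization map and the target fiber to vary. By Riemann--Roch, $C$ then moves in a family of dimension at least
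\begin{equation}\label{eq:move}
 1-K\cdot C;
\end{equation}
compare \cite[II.1]{Krat}.

Let $\TT$ be a smooth family of threefolds and $c:T_0\to Z$ a crepant contraction. After shrinking $\DD$, it extends to a bimeromorphic morphism $\tilde c:\TT\to\ZZ$ onto a flat deformation of $Z$ \cite[Proposition~11.4]{KMflips}. By Nakayama's lemma $R^i\tilde c_*\OO_\TT=0$ for $i>0$. Hence, locally over $\ZZ$, every integral class of degree two comes from a line bundle, and $\tilde c$ is projective. The following construction is Koll\'ar's \cite{Kflops}.

\begin{lemma}\label{lem:flop}
Suppose that the fibers of $c$ have dimension at most one and that $\tilde c$ contracts no divisor. Then the singular points of $\ZZ$ are double points $x^2=\varphi(y_1,y_2,y_3,t)$. There are a smooth family $\TT^+$ and a small morphism $\TT^+\to\ZZ$ that is locally $\iota\circ\tilde c$, where $\iota$ changes the sign of $x$. If $c$ is small, then $T_0^+$ is its flop.
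\end{lemma}

\begin{proof}
Every crepant divisor over $Z$ appears on $T_0$, so none is centered at a point. Thus $Z$ has compound Du Val singularities \cite[\S5.3]{KMbook}, and Weierstrass preparation gives the equation. For a local Weil divisor $A$, the divisor $A+\iota A$ is principal. Hence, if $A$ is $\tilde c$-ample, then $\iota\circ\tilde c$ is $\Proj\bigoplus_m\tilde c_*\OO(-mA)$. The first description does not involve $A$ and the second does not involve $\iota$, so the local models glue. They are smooth over $\DD$ because $\TT$ is.
\end{proof}

\section{The central fiber and its minimal models}\label{sec:central}

In this section $\pi:\XX\to\DD$ is a smooth family of threefolds with the following property.
\begin{itemize}
\item[$(*)$] There is an open disc $\DD'\subset\DD$ with $0\in\partial\DD'$ such that $X_s$ is minimal K\"ahler for all $s\in\DD'$.
\end{itemize}
We shrink $\DD$ about $0$ when necessary. By abundance, the Kodaira dimension $\kappa$ of $X_s$ is the largest $j$ with $c_1(K)^j\ne0$ in real cohomology. So it does not depend on $s\in\DD'$.

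\subsection{Limits of the Iitaka fibration}
\begin{lemma}\label{lem:sections}
For some $m>0$ there are sections $u_0,\dots,u_\kappa$ of $mK_\XX$ whose common zeros lie in $X_0$, and whose restrictions to $X_0$ are nonzero with algebraically independent ratios $u_i/u_0$, $i\ge1$. In particular $\kappa(X_0)\ge\kappa$.
\end{lemma}

\begin{proof}
The sheaf $\pi_*\OO(mK_\XX)$ is locally free, and its fiber at $0$ is a subspace $R_m\subset H^0(X_0,mK_{X_0})$. Comparison with a very general $X_s$ shows that $\dim R_m$ grows like $m^\kappa$ for divisible $m$.

Let $d$ be the transcendence degree of the field generated by ratios of elements of the same $R_m$. Consider the lowest monomials, in graded lexicographic order, of the Taylor series of elements of $R_m$ at a fixed point. Their exponents have size $O(m)$ and lie in a translate of a fixed lattice of rank at most $d$. Hence $d\ge\kappa$.

For divisible $m$, general sections $u_0,\dots,u_\kappa$ therefore have independent ratios on $X_0$. They have no common zero on a fixed very general $X_s$. So their common zeros lie over a discrete subset of $\DD$.
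\end{proof}

For $\kappa\ge1$ put $\Phi=(u_0:\dots:u_\kappa)$. Resolve it by a projective modification $\WW\to\XX$ that is an isomorphism off $X_0$, and let $W_0$ be the strict transform of $X_0$, which we may take smooth. For general $b\in\PP^\kappa$, the fiber $\WW_b$ is a manifold, proper over $\DD$. Its fibers over small $t\ne0$ are smooth with torsion canonical bundle, by adjunction. Its central fiber contains each component $V$ of the fiber of $W_0\to\PP^\kappa$ over $b$.

\begin{lemma}\label{lem:elliptic}
Suppose that $\kappa=2$. Then $\kappa(X_0)=2$, and $V$ is an elliptic curve in $X_0$, a general fiber of its Iitaka fibration. The map $(\Phi,\pi)$ is a proper submersion on a neighborhood of $V$ in $\XX$. The class $[V]$ is nonzero and is proportional to $K_{X_0}^2$.
\end{lemma}

\begin{proof}
As a component of a degeneration of elliptic curves, $V$ has genus at most one. Its normal bundle in $W_0$ is trivial, so $K_{W_0}V\le0$. The section $u_0$ defines a member of $|mK_{W_0}|$ whose support contains the exceptional locus of $W_0\to X_0$ and the preimage of $\{u_0=0\}$. The general curve $V$ is not contained in this divisor, so it is disjoint from it and has genus one. This proves all but the last assertion. For small $s\in\DD'$, the curve $V$ deforms to a general fiber of the Iitaka fibration of $X_s$. The class of that fiber is nonzero and proportional to $K_{X_s}^2$.
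\end{proof}

\begin{proposition}\label{prop:classC}
If $\kappa\ne1$, then $X_0$ lies in class $\mathcal C$.
\end{proposition}

\begin{proof}
If $\kappa=0$, then $c_1(X_s)=0$ in real cohomology and \cite[Theorem~1]{LS} applies. If $\kappa=3$, then $X_0$ is Moishezon by Lemma~\ref{lem:sections}.

For $\kappa=2$ we use Nakayama's criterion \cite[\S7.4]{Nak}. Let $W\to S$ be an elliptic fibration over a compact K\"ahler manifold of dimension $d$, smooth outside a normal crossing divisor. Then $W$ lies in class $\mathcal C$ if and only if $H^{2d}(S,\CC)\to H^{2d}(W,\CC)$ is injective. By Lemma~\ref{lem:elliptic}, a modification of $X_0$ has such a fibration over a projective surface, and the class of its fiber is nonzero.
\end{proof}

\subsection{The canonical bundle of the limit}
\begin{lemma}\label{lem:betti}
Let $h:\XX\to\mathcal S$ be a proper surjective morphism over $\DD$ with connected fibers, and let $o$ be a point of $\mathcal S$ over $0$. Suppose that $h$ is bimeromorphic to a projective morphism over a neighborhood of $o$. Then $K\cdot C\ge0$ for every curve $C\subset h^{-1}(o)$.
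\end{lemma}

\begin{proof}
All spaces in this proof are germs along their fibers over $o$, so their cohomology is that of those fibers. Write $\UU$ for the germ of $\XX$ and $U_0$ for that of $X_0$.

\smallskip\noindent\emph{Step 1. A small model.}
Choose a resolution $\mu:\mathcal V\to\UU$, projective over $\mathcal S$, that resolves the base locus of the sections $u_i$. This locus contains no divisor. So $K_{\mathcal V}$ is the sum of a semiample class and an effective $\mu$-exceptional divisor. Let $H$ be a general relatively very ample divisor, and put $A=\mu_*H$ and $A_0=A|_{U_0}$. Take a rational $\lambda>0$ so small that
\begin{itemize}
\item $(\UU,U_0+\lambda A)$ is plt;
\item all exceptional divisors over $(\UU,\lambda A)$ and over $(U_0,\lambda A_0)$ have positive discrepancy.
\end{itemize}

The klt pair $(\mathcal V,\lambda H)$ has relatively big adjoint class, so it has a log canonical model $\YY$ over $\mathcal S$ \cite{Fuj}. The map $\mathcal V\dto\YY$ contracts every $\mu$-exceptional divisor, by the condition on discrepancies. It contracts no other divisor, since $K_{\mathcal V}+\lambda H$ is ample plus effective exceptional. Thus $\UU\dto\YY$ is small.

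\smallskip\noindent\emph{Step 2. We may assume that $b_2(\YY)\ge b_2(\UU)$.}
Let $x\in H^2(\UU,\mathbb Z)$, and pull it back to a common resolution of $\UU$ and $\YY$. Since $\YY$ has rational singularities, this class comes locally over $\YY$ from a unique line bundle. It thus defines local Weil divisor classes $D$ on $\YY$. On a klt pair the algebras $\bigoplus_m\OO(mD)$ are locally finitely generated \cite{Fuj}. Their Proj spaces glue to a small morphism $\YY'\to\YY$ on which the classes $D$ become $\QQ$-Cartier.

On a resolution $q$ of $\YY'$, the class $x$ plus a unique exceptional $\QQ$-divisor now has zero image in $R^2q_*\QQ$. Since $R^1q_*\QQ=0$, it comes from $H^2(\YY',\QQ)$. Do this for a basis of $H^2(\UU,\QQ)$, and call the final space $\YY$ again. Then $H^2(\YY,\QQ)\to H^2(\UU,\QQ)$ is surjective, and $K_\YY+\lambda A$ is relatively nef.

\smallskip\noindent\emph{Step 3. The map $U_0\dto Y_0$ is small.}
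By negativity, the discrepancies of $(\YY,Y_0+\lambda A)$ are at least those of $(\UU,U_0+\lambda A)$. Hence the former pair is plt, $Y_0$ is normal, and adjunction gives a klt pair $(Y_0,\Theta)$. On a common resolution $p:W\to U_0$, $q:W\to Y_0$ we have
\[
 p^*(K_{U_0}+\lambda A_0)=q^*(K_{Y_0}+\Theta)+G,\qquad G\ge0.
\]
A $p$-exceptional divisor has positive discrepancy over $(Y_0,\Theta)$, so it is $q$-exceptional. Let $r$ be the number of the remaining $q$-exceptional prime divisors.

The group $H^2(W,\QQ)$ is spanned by $H^2(U_0,\QQ)$ and the $p$-exceptional divisors. It contains the direct sum of $H^2(Y_0,\QQ)$ and the lines spanned by the $q$-exceptional divisors, by negativity and because $R^1q_*\QQ=0$. Therefore
\[
 b_2(U_0)\ge b_2(Y_0)+r=b_2(\YY)+r\ge b_2(\UU)+r=b_2(U_0)+r,
\]
and $r=0$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Smallness and $\Theta\ge0$ give $0\le p_*G\le\lambda A_0$. The class $N_\lambda=K_{U_0}+\lambda A_0-p_*G$ is the pushforward of a relatively nef class. So it is nonnegative on each $h$-contracted curve that meets the locus over which $p$ is an isomorphism.

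Suppose that $K\cdot C<0$. The deformations of $C$ given by \eqref{eq:move} stay in $X_0$, since otherwise they would reach a fiber over $\DD'$. They are contracted by $h$, because $o$ has a Stein neighborhood. As $C$ moves, we get $N_\lambda C\ge0$. Letting $\lambda\to0$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:nef}
Suppose that $X_0$ lies in class $\mathcal C$, and let $Y$ be a minimal model of it as in Section~\ref{subsec:mmp}. Then $X_0\dto Y$ is small and $K_{X_0}$ is semiample.
\end{proposition}

\begin{proof}
Take a common resolution $p:W\to X_0$, $q:W\to Y$. Put $y=q^*K_Y$. The three spaces have the same pluricanonical forms and $K_Y$ is semiample, so
\[
 p^*K_{X_0}=y+G,\qquad G\ge0\text{ and $q$-exceptional}.
\]
Since $X_0$ and $Y$ are terminal, it suffices to prove that $G=0$. By negativity, this holds once $K_{X_0}$ is nonnegative on the images of the $q$-contracted curves. Let $\omega$ be a K\"ahler class on $W$, and let $a$ be the pullback of one on $Y$.

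If $\kappa=0$, then $(y+G)\omega^2=0$, so $G=0$. If $\kappa=3$, then $(\Phi,\pi)$ is generically finite, and Lemma~\ref{lem:betti} applies with $h=\pi$.

\smallskip\noindent\emph{The case $\kappa=2$.}
Let $f_Y:Y\to S$ be the Iitaka fibration. Lemma~\ref{lem:elliptic} gives $0=y(y+G)^2=yG^2$. By Lemma~\ref{lem:index} we get $yG\omega=0$, so $\Supp G$ has finite image in $S$. A $p$-contracted curve of positive degree against $y$ would lie in $\Supp G$, which is impossible. Hence $f:X_0\to S$ is a morphism.

We have $R^if_*\OO_{X_0}=R^if_{Y*}\OO_Y$. Locally over $S$ the class $K_Y$ is torsion. Torsion-freeness of the higher direct images of canonical sheaves \cite{Tak}, applied to a resolution of the canonical cover, shows that these sheaves are torsion-free. In particular $R^2f_*\OO_{X_0}=0$.

Let $X_{(k)}$ be the $k$-th infinitesimal neighborhood of $X_0$. The obstruction to lifting a section of $f_*\OO_{X_{(k)}}$ to the next order lies in $R^1f_*\OO_{X_0}$. It vanishes at general points by Lemma~\ref{lem:elliptic}, so it vanishes. The sheaves $f_*\OO_{X_{(k)}}$ thus define a formal deformation of $S$ to which $f$ extends. Apply Artin approximation \cite{Art} to the relative Douady space of maps from $\XX$ to the Kuranishi family of $S$. This gives a deformation $\mathcal S\to\DD$ of $S$ and a morphism $h:\XX\to\mathcal S$ extending $f$.

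By Nakayama's lemma $R^2h_*\OO_\XX=0$ near $S$. So an integral class of positive degree on $V$ comes, locally over $\mathcal S$, from a line bundle. That bundle is relatively big. Lemma~\ref{lem:betti} now applies at every point of $S$, and $G=0$.

\smallskip\noindent\emph{The case $\kappa=1$, when some $X_s$ with $s\in\DD'$ has a holomorphic two-form $\sigma$ with $K\sigma\bar\sigma\ne0$.}
Let $f:X_s\to C$ be the Iitaka fibration. Wedge product with $\sigma$ gives a map $f^*K_C\to K_{X_s}$. Its zero divisor is vertical and numerically trivial on the fibers. By Zariski's lemma it is a rational combination $\sum r_xF_x$ of fibers.

Write $F_x=\sum m_jF_j$. Since $F_x\sigma\bar\sigma\ne0$, the form $\sigma$ is nonzero on some $F_i$, and then $r_xm_i=m_i-1$. For every $j$, the number $r_xm_j=m_j-m_j/m_i$ is an integer that is at least $m_j-1$. So all the $m_j$ have one value $m_x$, and
\[
 K_{X_s}=f^*\Bigl(K_C+\sum(1-1/m_x)x\Bigr).
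\]
This orbifold curve is hyperbolic. Hence a finite \'etale cover $X'_s$ of $X_s$ has an Iitaka fibration onto a curve $C'$ of genus at least two. Extend the cover over $\DD$.

The space $H^0(C',K_{C'})$ is an isotropic subspace of $H^1(X'_s,\CC)=H^1(X'_0,\CC)$ of dimension at least two. Apply the isotropic subspace theorem \cite{Cat} to a K\"ahler model of $X'_0$. It shows that this subspace is pulled back under a fibration $g$ onto a curve of genus at least two. Such a fibration is holomorphic on $X'_0$. The class $K$ is a multiple of $[\eta][\bar\eta]$ for any nonzero $\eta$ in the subspace, so it is a multiple of the fiber class of $g$. The multiple is nonnegative because $\kappa(X_0)\ge0$. Thus $K_{X_0}$ is nonnegative on all curves.

\smallskip\noindent\emph{The remaining case $\kappa=1$.}
Hodge numbers are constant near a fiber in class $\mathcal C$. By continuity, $K\sigma\bar\sigma=0$ for all holomorphic two-forms $\sigma$ on $X_0$. So these forms vanish on each component $\Sigma$ of a pluricanonical divisor. A rational class close to $\omega$ then pulls back to a $(1,1)$-class of positive square on a resolution of $\Sigma$. Hence $\Sigma$ is Moishezon, and so is each component of the central fiber of $\WW_b\to\DD$.

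After a canonical cover and semistable reduction, $\WW_b$ gives a semistable degeneration of surfaces with trivial canonical bundle. Its central components are algebraic, and one of them dominates $V$. By Persson--Pinkham \cite{PP}, such a degeneration is bimeromorphic to a semistable one whose total space has trivial canonical bundle. By adjunction, all central components have Kodaira dimension at most zero. Thus $\kappa(V)\le0$, and $\kappa(X_0)=1$ by easy addition.

Now $y^2=0$ and $(y+G)^2=0$ in $H^4(W,\RR)$. Multiplying by $a$ gives $aG^2=0$. Lemma~\ref{lem:index} gives $aG\omega=0$, so $q(\Supp G)$ is finite. Then $yG=0$, and hence $G^2=0$. Lemma~\ref{lem:index}, with $\omega$ as the nef class, gives $\omega^2G=0$. So $G=0$.
\end{proof}

\subsection{A K\"ahler comparison family}
\begin{proposition}\label{prop:comparison}
In Proposition~\ref{prop:nef} the threefold $Y$ is smooth, and $X_0\dto Y$ is a composite of flops. By Lemma~\ref{lem:flop} it therefore extends to a small modification $\XX\dto\YY$ of smooth families that is small on every fiber.
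\end{proposition}

\begin{proof}
Let $\tau:U\to Y$ be a small analytic $\QQ$-factorialization. Then $X_0\dto U$ is a composite of flops, so $U$ is smooth and $Y$ is Gorenstein. Extend the flops and $\tau$ to $\XX\dto\UU\to\YY$. We must show that $\tau$ is an isomorphism.

By Section~\ref{subsec:mmp}, every class in $H^2(U,\RR)$ has degree zero on the $\tau$-exceptional curves, and so comes from $Y$. Hence $H^2(U_s,\RR)$ comes from $Y_s$ for small $s\in\DD'$. In particular line bundles on $U_s$ descend, and $Y_s$ is strongly $\QQ$-factorial. It is Gorenstein and terminal with nef canonical bundle. It is K\"ahler, being a small deformation of a compact K\"ahler space with rational singularities \cite{Bin,Nam}.

Apply Lemma~\ref{lem:mmp} to $Y_s$ and the transform of a K\"ahler class $\alpha$ on $X_s$. This class is positive on curves that cover a divisor, so alternative (2) does not occur. We reach a model $Y'$ on which $\alpha+mK$ is nef. As this class is K\"ahler on $X_s$, negativity gives a small morphism $Y'\to X_s$, which must be an isomorphism. Flops preserve singularities, so $Y_s$ is smooth and $U_s\to Y_s$ is an isomorphism.

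A $\tau$-exceptional curve would move by \eqref{eq:move}, and its deformations would be contracted in $\YY$. It cannot move inside $U$, since $\tau$ is small. So it would give an exceptional curve in $U_s$. Hence there is none.
\end{proof}

\section{Reflections and the cubic form}\label{sec:reflections}

In this section $\TT$ is a smooth family whose central fiber $T$ is a minimal K\"ahler threefold. We fix a crepant contraction $c:T\to Z$ whose exceptional locus is a prime divisor $E$, with $-E$ relatively ample. \emph{We assume that $\tilde c:\TT\to\ZZ$ contracts no divisor.}

\subsection{The reflection}
\begin{lemma}\label{lem:reflection}
The image $B=c(E)$ is a curve, along which $Z$ generically has type $A_1$ or $A_2$. The general reduced fiber $\ell$ of $E\to B$ satisfies $E\ell=-2$. The family $\TT^+$ of Lemma~\ref{lem:flop} has central fiber isomorphic to $T$ over $Z$, and the marking given by $\TT\dto\TT^+$ acts on $H^2(T)$ by
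\[
 r_E(x)=x+(x\cdot\ell)E.
\]
\end{lemma}

\begin{proof}
Suppose that $c(E)$ is a point. Then $\OO_E(E)=\omega_E$. The vanishings $R^1c_*\OO_T=R^2c_*\OO_T(-E)=0$ give $H^1(\OO_E)=0$, so $H^1(\OO_E(E))=0$ by duality. Thus $E$ deforms to the nearby fibers. Its deformations map into a Stein neighborhood of $c(E)$, so they are contracted, contrary to our assumption.

On a general transversal slice, $E$ cuts out the sum of the exceptional curves of a Du Val point. This sum is negative on each curve only in types $A_1$ and $A_2$. In both types it has square $-2$.

The local involution $\iota$ permutes the crepant divisors over a germ of $Z$, which are the branches of $E$. So it lifts to $T=\Proj\bigoplus_m c_*\OO(-mE)$, and this identifies $T_0^+$ with $T$ over $Z$. A class $x$ and its image $x^+$ agree on $T\setminus E$, so they differ by a multiple of $E$. The involution acts by $-1$ on the local class group of $\ZZ$, and its lift to $T$ preserves the class of $\ell$. Hence $x^+\ell=-x\ell$, which determines the multiple.
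\end{proof}

\subsection{The genus bound}
Let $g$ be the genus of the normalization $B^\nu$ of $B$. Let $M$ be the pullback of $K_Z$ to $B^\nu$, and put
\[
 d=2g-2-\deg M.
\]
We do not need $B$ to be smooth.

\begin{lemma}\label{lem:genus}
The bundle $K_{B^\nu}\otimes M^{-1}$ has a nonzero section. In particular $d\ge0$.
\end{lemma}

\begin{proof}
We compare the two deformations $\TT$ and $\TT^+$ of $T$ at the first order where they differ.

Near a point of $B$ outside a finite set, the theory of simultaneous resolution \cite{KaM} gives $\ZZ$ an equation
\[
 x_1x_2=\prod_{i=1}^{n+1}\bigl(z-a_i(h,t)\bigr),\qquad a_i(h,0)=0,\quad n\in\{1,2\}.
\]
Here $h$ is a coordinate on $B$. The space $\TT$ has charts $(p_j,q_j,h,t)$ for $0\le j\le n$, where
\[
 p_j=x_1\Big/\prod_{i\le j}(z-a_i),\qquad p_jq_j=z-a_{j+1}.
\]
The relative volume form $\Omega=d\log x_1\wedge dz\wedge dh$ equals $dp_j\wedge dq_j\wedge dh$. The charts of $\TT^+$ are obtained by reversing the order of the $a_i$.

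Since $\tilde c$ contracts no divisor, $a_{n+1}-a_1=\eta(h)t^k+O(t^{k+1})$ with $k\ge1$ and $\eta\not\equiv0$. The order $k$ is locally constant, hence constant, along the curve. Put $\eta_j=\eta$ for $1\le j\le n$, and $\eta_0=\eta_{n+1}=0$. Substitution gives
\[
 p_j^+\equiv p_j+t^k\eta_j/q_j,\qquad q_j^+\equiv q_j-t^k\eta_{j+1}/p_j\pmod{t^{k+1}}.
\]
The coefficient of $t^k$ is a meromorphic vector field $\xi$ on $T$. If $e$ is the reduced monomial equation of $E$ in the chart, then
\begin{equation}\label{eq:residue}
 \iota_\xi\Omega=(\eta_j\,d\log q_j+\eta_{j+1}\,d\log p_j)\wedge dh=\eta\,d\log e\wedge dh,
\end{equation}
where $\iota_\xi$ denotes contraction.

Thus $\TT\dto\TT^+$ is an isomorphism modulo $t^k$ outside finitely many curves. By Hartogs's theorem it is so everywhere. On the members $U_i$ of a covering of $T$ it can therefore be written, in suitable coordinates, as $\mathrm{id}+t^k\xi_i$ modulo $t^{k+1}$. Here $\xi_i$ is a holomorphic vector field on $U_i\setminus E$, well defined up to one that is holomorphic on $U_i$. The differences $\xi_i-\xi_j$ define a global class
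\[
 \theta\in H^1(T,T_T)=H^1(T,\Omega^2_T\otimes K_T^{-1}).
\]

Pull a Dolbeault representative of $\theta$ back to a resolution of $E$, and push it forward to $B^\nu$. The result is a $\bar\partial$-closed current of type $(1,0)$ with values in $M^{-1}$. So it is a holomorphic section of $K_{B^\nu}\otimes M^{-1}$ on all of $B^\nu$.

Over a general point of $B$, formula \eqref{eq:residue} shows that $\theta$ is a nonzero constant times $c_1(\OO(E))\cup\eta\,dh\otimes\Omega^{-1}$. There the section is a nonzero constant times $(E\ell)\,\eta\,dh\otimes\Omega^{-1}$, which is not zero.
\end{proof}

\subsection{The cubic inequality}
\begin{proposition}\label{prop:cubic}
Let $X$ be a compact complex threefold, not necessarily K\"ahler, obtained from $T$ by a sequence of flops. If $x\in H^{1,1}(X,\RR)$ and $x\ell\le0$, then
\[
 (r_Ex)^3_X\ge x^3_X.
\]
\end{proposition}

\begin{proof}
The map $T\dto X$ is an isomorphism outside finitely many rational curves of degree zero against $K$. None of them dominates $B$, since that would give $d=-2$. So the map is an isomorphism near a general fiber $\ell$. From now on $E$ denotes the strict transform on $X$, and products are computed on $X$.

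Let $\widetilde E$ be the minimal resolution of the normalization of $E$. The curves $\ell$ define a morphism $\widetilde E\to B^\nu$ with fiber class $F$, and $\widetilde E$ is projective. Flops are crepant, so $K_X$ restricts to $(\deg M)F$ numerically.

Write $x=y+aE$ with $y\ell=0$ and $a\ge0$. Then $r_Ex=y-aE$, and
\[
 (r_Ex)^3-x^3=-6a\,y^2E-2a^3E^3.
\]
Since $yF=0$, the index theorem on $\widetilde E$ gives $y^2E\le0$. It remains to prove that $E^3\le0$.

\smallskip\noindent\emph{Type $A_1$.}
The surface $E$ is smooth along a general fiber. By adjunction,
\[
 E|_{\widetilde E}\equiv K_{\widetilde E}+R-(\deg M)F
\]
with $R$ effective and vertical. Contract $\widetilde E$ to a $\PP^1$-bundle $\overline E$ over $B^\nu$. Pushforward does not decrease self-intersection, and it sends $R$ to $jF$ with $j\ge0$. Therefore
\[
 E^3\le\bigl(K_{\overline E}+(j-\deg M)F\bigr)^2=-4d-4j\le0.
\]

\smallskip\noindent\emph{Type $A_2$.}
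The nodes of the general fibers trace a curve $\Gamma\subset X$. It is birational to $B$, has $K_X\Gamma=\deg M$, and is generically an ordinary double curve of $E$. Blow up points until its strict transform $\Gamma'$ is smooth. Let $F_i$ be the total transforms of the exceptional divisors. Let $e_i\ge1$ and $\mu_i\ge2$ be the multiplicities, at the $i$-th center, of the strict transforms of $\Gamma$ and $E$.

The strict transform of $E$ is $E'=E-\sum\mu_iF_i$. The normal bundle $N$ of $\Gamma'$ has degree $d-2\sum e_i$. The quadratic part of the equation of $E'$ along $\Gamma'$ has nonzero discriminant, which is a section of $(\OO(E')\otimes\det N^{-1})^{2}$. Hence $E'\Gamma'\ge\deg N$.

Now blow up $\Gamma'$, with exceptional divisor $\Theta$. Put $A=E+\sum F_i$. The class $A+\Theta$ has degree zero on the general fibers of the strict transform $E'-2\Theta$. The index theorem on a resolution of this surface gives
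\begin{align*}
 0&\ge(A+\Theta)^2(E'-2\Theta)=A^2E'+(4A-E')\Gamma'+2\deg N\\
 &=E^3-\sum\mu_i+3E'\Gamma'+4\sum(\mu_i+1)e_i+2\deg N\\
 &\ge E^3+5d+\sum\bigl((4\mu_i-6)e_i-\mu_i\bigr).
\end{align*}
Each term of the last sum is at least $3\mu_i-6\ge0$, and $d\ge0$. So $E^3\le0$.
\end{proof}

\section{K\"ahler specialization in dimension three}

\begin{theorem}\label{thm:limit}
Let $\pi:\XX\to\DD$ be a smooth family of threefolds satisfying $(*)$. If $X_0$ lies in class $\mathcal C$, then $X_0$ is minimal K\"ahler.
\end{theorem}

\begin{proof}
\emph{Step 1. The limit cone.}
Let $\YY$ be the family of Proposition~\ref{prop:comparison}. After shrinking, its fibers are K\"ahler. So the spaces $H^{1,1}(X_t,\RR)=H^{1,1}(Y_t,\RR)$ form a smooth bundle over $\DD$, with the $(1,1)$-projection of the Gauss--Manin connection. By \cite[Theorem~0.9]{DP}, parallel transport preserves the K\"ahler cones of the fibers $X_s$ along paths in $\DD'$ that avoid a certain countable set.

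Enlarge this set by the points where some class in $H_2(\XX,\QQ)$ annihilates $H^{2,0}$ without doing so identically. These points are countable, since $H^{2,0}$ varies holomorphically. Choose an open segment $I\subset\DD'$ that ends at $0$ and avoids the enlarged set.

Transporting the K\"ahler cone along $I$ gives a nonempty open cone $\KK\subset H^{1,1}(X_0,\RR)$, stable under adding positive multiples of $K$. Each $\alpha\in\KK$ is the limit of parallel K\"ahler classes $\alpha_s$ on $X_s$, for $s\in I$. The derivative of $\alpha_s$ lies in $H^{2,0}\oplus H^{0,2}$. Hence
\begin{equation}\label{eq:degree}
 \alpha_s\gamma=\alpha\gamma
\end{equation}
for every rational class $\gamma$ that annihilates $H^{2,0}(X_s)$.

\smallskip\noindent\emph{Step 2. Models.}
By a \emph{model} we mean a smooth family $\TT$ with minimal K\"ahler central fiber $T$, obtained from $\YY$ by finitely many steps of two kinds. One kind extends a flop of the central fiber, as in Lemma~\ref{lem:flop}. The other is the operation of Lemma~\ref{lem:reflection}.

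For a model, $T$ is joined to $X_0$ by flops, and we use these to identify $H^2(T)$ with $H^2(X_0)$. The marking given by $\XX\dto\TT$ then becomes a product $w$ of reflections. We claim that the following hold for all $\alpha\in\KK$.
\begin{enumerate}
\item[(a)] The class $w\alpha$ is big.
\item[(b)] We have $(w\alpha)^3_T\le\alpha^3_{X_0}$.
\item[(c)] If $c:T\to Z$ is as in Lemma~\ref{lem:mmp}(2) for $w\alpha$, then $\tilde c$ contracts no divisor.
\end{enumerate}

For small $s\in I$ the map $X_s\dto T_s$ is small, so $\alpha_s$ is pseudoeffective on $T_s$. As $T$ is K\"ahler, the limit $w\alpha$ is pseudoeffective. Since $w\KK$ is open, (a) follows. Lemma~\ref{lem:cube} gives $(\alpha_s)^3_{T_s}\le(\alpha_s)^3_{X_s}$, and (b) follows as $s\to0$.

For (c), suppose that $\tilde c$ contracts a divisor meeting $T$. This divisor dominates the disc, so $T_s$ contains a surface covered by contracted curves $\Gamma$. A general such curve meets the locus where $T_s\dto X_s$ is an isomorphism. Negativity then gives $\alpha_s\Gamma>0$.

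On the other hand, $w\alpha$ is the sum of $\lambda E$ and a class from $Z$. After shrinking, the latter class extends to $\ZZ$. The flat extension of $-E$ is, locally over $\ZZ$, the class of a relatively ample line bundle. So the flat extension of $w\alpha$ is negative on $\Gamma$. This contradicts \eqref{eq:degree}.

\smallskip\noindent\emph{Step 3. Descent.}
Let $\Lambda$ be the lattice of integral functionals on $H^2(X_0,\mathbb Z)$ that annihilate $H^{2,0}(X_0)$. The map $H^{1,1}(X_0,\RR)\to\operatorname{Hom}(\Lambda,\RR)$ is surjective. So we may choose $\alpha\in\KK$ with integer values on $\Lambda$.

Start with $\TT=\YY$, and apply Lemma~\ref{lem:mmp} to $T$ and the big class $w\alpha$. Extend its flops to the family. If alternative (2) occurs, then (c) allows us to pass to $\TT^+$, and we repeat. This produces classes
\[
 \alpha^{(0)}=\alpha,\qquad
 \alpha^{(i)}=r_{E_i}\alpha^{(i-1)}=\alpha^{(i-1)}-a_iE_i,\qquad
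 a_i=-\alpha^{(i-1)}\ell_i>0.
\]
Since $\ell_i\in\Lambda$, induction shows that the $a_i$ are integers.

Fix a K\"ahler class $\omega$ on $Y$. Each $\alpha^{(i)}$ is big on $Y$ by (a), so
\[
 \sum_{j\le i}a_j\,(E_j\omega^2)_Y<(\alpha\omega^2)_Y.
\]
The volumes of surfaces in $Y$ have a positive lower bound. The process therefore stops, at a model on which $w\alpha+mK$ is nef for some $m\ge0$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Let $\omega_T$ be a K\"ahler class on $T$. For small $\delta>0$, replace $\alpha$ by $\alpha+mK+\delta w^{-1}\omega_T$. This class lies in $\KK$. The reflections fix $K$, so $w\alpha$ is now K\"ahler on $T$, and the finitely many inequalities $\alpha^{(i-1)}\ell_i<0$ still hold.

Apply Proposition~\ref{prop:cubic} to each reflection, with $X=X_0$. Together with Lemma~\ref{lem:cube} and (b), it gives
\[
 \alpha^3_{X_0}\le(w\alpha)^3_{X_0}\le(w\alpha)^3_T\le\alpha^3_{X_0}.
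\]
By the equality case of Lemma~\ref{lem:cube}, the map $X_0\dto T$ is an isomorphism.
\end{proof}

\section{Propagation from one fiber}\label{sec:propagation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $U\subset\DD$ be the set of parameters whose fibers are minimal K\"ahler. It is open. Indeed, the K\"ahler condition is open. On a minimal fiber some $mK$ is generated by sections with smooth zero divisors, and such sections extend to the nearby fibers by Levine's theorem \cite{Lev}.

Suppose that $U\ne\DD$. Take a point of $U$ close to a boundary point of $U$ in $\DD$, and let $\DD'\subset U$ be the largest disc centered there. Then $\partial\DD'$ contains a point $t_0\in\DD\setminus U$, and $(*)$ holds with $t_0$ as origin. The Kodaira dimension over $U$ is determined by the flat class $c_1(K)$, so it equals $\kappa(X_*)$.

The fiber $X_{t_0}$ lies in class $\mathcal C$, by Proposition~\ref{prop:classC} if $\kappa(X_*)\ne1$ and by assumption otherwise. Theorem~\ref{thm:limit} gives $t_0\in U$, a contradiction.
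\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
By Rao's theorem \cite{Rao}, if uncountably many fibers of a smooth family over a disc are Moishezon, then all fibers are. So Theorem~\ref{thm:global} applies in every Kodaira dimension. A K\"ahler Moishezon manifold is projective.
\end{proof}

\section{Non-K\"ahler limits of strict Calabi--Yau manifolds}\label{sec:examples}

We flop one of two planes whose lines are homologous. This device is due to Oguiso and Schr\"oer \cite{OS}, and the use of a double cover to produce the two planes is taken from \cite{LiS}. We apply it to Fano fourfolds and then take anticanonical divisors.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $C\subset\PP^9$ be the cone over the Segre variety $\PP^2\times\PP^2$, with vertex $o$ and hyperplane class $H$. Then $-K_C=4H$. Near $o$, the cone is the space of $3\times3$ matrices of rank at most one. It has two small resolutions $C^\pm$, each locally the total space of $\OO_{\PP^2}(-1)^{\oplus3}$. They are related by a standard flop.

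Let $Q_0$ be a general quadric through $o$, and let $Q_1,Q_2$ be general quadrics. The divisors $Q_0+tQ_1=0$ in $C$ form a family over a small disc. Let $\overline{\YY}$ be its double cover branched along $Q_2=0$. For $t\ne0$, the fiber $Y_t$ is a smooth Fano fourfold with $-K=H$. The total space has two singular points $o_1,o_2$, both over $o$, and near each it is isomorphic to $(C,o)$.

The linear term of $Q_0$ at $o$ is a nondegenerate bilinear form. So $t=-Q_0/Q_1$ is a submersion along the exceptional plane of either $C^+$ or $C^-$. Hence any choice of small resolutions at $o_1$ and $o_2$ gives a smooth family.

First use $C^+$ at both points, and let $\ell_1,\ell_2$ be corresponding lines in the two planes. The covering involution exchanges them. It acts trivially on $H^2(Y_t,\RR)$ by the Lefschetz theorem, since it fixes the ample ramification divisor pointwise. So $\ell_1$ and $\ell_2$ have the same real homology class.

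Now use $C^+$ at $o_1$ and $C^-$ at $o_2$, and call the resulting family $\YY$. The standard flop reverses the class of a line. Thus, if $\ell_2^-$ is a line in the new plane, then $\ell_1+\ell_2^-$ is zero in $H_2(Y_0,\RR)$. The bundle $-K_{Y_0}$ is still the pullback of $H$.

Let $\XX\subset\YY\times\PP^{n-3}$ be the pullback of a general divisor of bidegree $(1,n-2)$ in $\PP^9\times\PP^{n-3}$. By Bertini's theorem it is smooth over a smaller disc. Its fibers have dimension $n$ and trivial canonical bundle. For $t\ne0$, the fiber $X_t$ is an ample divisor in the Fano manifold $Y_t\times\PP^{n-3}$. By the Lefschetz theorem it is simply connected, it has $h^{p,0}=0$ for $0<p<n$, and its second homology is that of the ambient manifold. The two topological statements pass to $X_0$, which is Moishezon.

Both planes map to $o$. So $X_0$ contains $(\ell_1\cup\ell_2^-)\times\{x\}$ for any $x$ such that $(o,x)$ lies on the chosen divisor. This effective cycle is zero in $H_2(X_0,\RR)$, and hence $X_0$ is not K\"ahler.
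\end{proof}

\begin{thebibliography}{99}
\bibitem{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968).
\bibitem{Bin} J.~Bingener, \emph{On deformations of K\"ahler spaces I}, Math. Z. \textbf{182} (1983).
\bibitem{BR} D.~Burns and M.~Rapoport, \emph{On the Torelli problem for K\"ahlerian K3 surfaces}, Ann. Sci. \'Ec. Norm. Sup. \textbf{8} (1975).
\bibitem{CHP} F.~Campana, A.~H\"oring and T.~Peternell, \emph{Abundance for K\"ahler threefolds}, Ann. Sci. \'Ec. Norm. Sup. \textbf{49} (2016); erratum and addendum, arXiv:2304.10161.
\bibitem{Cat} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991).
\bibitem{DHY} O.~Das, C.~Hacon and J.~I.~Y\'a\~nez, \emph{MMP for generalized pairs on K\"ahler 3-folds}, arXiv:2305.00524.
\bibitem{DO} O.~Das and W.~Ou, \emph{On the log abundance for compact K\"ahler threefolds}, Manuscripta Math. \textbf{173} (2024), and its sequel, part II.
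\bibitem{DP} J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).
\bibitem{Fuj} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.
\bibitem{HX} C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.
\bibitem{Hir} H.~Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. \textbf{75} (1962).
\bibitem{HP} A.~H\"oring and T.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016).
\bibitem{KaM} S.~Katz and D.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992).
\bibitem{Kflops} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989).
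\bibitem{Krat} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{KMflips} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).
\bibitem{KMbook} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem{Lev} M.~Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. \textbf{74} (1983).
\bibitem{LiS} M.-L.~Li, \emph{Smooth limits of stable manifolds}, arXiv:2610.23457.
\bibitem{LiI} M.-L.~Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, I}, arXiv:2611.11925.
\bibitem{LiII} M.-L.~Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, II}, arXiv:2611.35598.
\bibitem{LLR} M.-L.~Li, X.-L.~Liu and S.~Rao, \emph{Deformation invariance of canonical nefness in smooth K\"ahler morphisms}, arXiv:2609.14435.
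\bibitem{LRW} M.-L.~Li, S.~Rao and K.~Wang, \emph{Deformation of nef adjoint canonical line bundles}, arXiv:2510.23967.
\bibitem{LS} K.~Liu and Y.~Shen, \emph{Families of compact complex manifolds with a K\"ahler fibre}, arXiv:2612.03350.
\bibitem{Lutz} W.~Lutz, \emph{The Morrison cone conjecture under deformation}, preprint, 2024.
\bibitem{Nak} N.~Nakayama, \emph{Global structure of an elliptic fibration}, Publ. Res. Inst. Math. Sci. \textbf{38} (2002).
\bibitem{Nam} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001).
\bibitem{OS} K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011).
\bibitem{PP} U.~Persson and H.~Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. \textbf{113} (1981).
\bibitem{Rao} S.~Rao, preprint on smooth limits of Moishezon manifolds, Corollary~1.4 and Theorem~1.5, as cited in \cite[\S2.2]{LiII} and in the introduction of \cite{LS}.
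\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Lectures on differential geometry}, International Press, 1994.
\bibitem{Tak} K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995).
\bibitem{Wil} P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. \textbf{107} (1992).
\end{thebibliography}
\end{document}
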